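\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\e}{\varepsilon}
\newcommand{\nb}{\bar\nabla}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tN}{\tilde N}
\newcommand{\dd}{\mathfrak d}

\begin{document}

\title{Bouncing Loop Quantum Cosmology with inhomogeneities of arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With radiation, matter and a positive cosmological constant, effective Loop
Quantum Cosmology gives a homogeneous universe that bounces between two de Sitter
phases. We extend this picture to universes with no symmetry, far from any
homogeneous solution, in a covariant theory that reduces to the $F(T)$ model on
flat isotropic geometries. On a closed three-manifold, choose any metric and any
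shear field that leaves room for a positive matter density. We prove that, once
the metric is dilated by a large enough factor, these data and all nearby data
generate a universe that bounces exactly once and has bounded curvature. On the
torus, and on every manifold without metrics of positive scalar curvature, this
universe is always causally geodesically complete and asymptotically de Sitter at
both ends. On other manifolds this conclusion holds or fails according to the
Yamabe sign of two explicit metrics. Finally, the conformal geometries of the
remote past and future can be chosen independently, to any accuracy, within an
explicit distance of order $\ln(\rho_c/\Lambda)$.
\end{abstract}

{\bf Pacs numbers:} 04.50.Kd, 04.20.Ex, 98.80.Jk

\section{Introduction}

In effective Loop Quantum Cosmology (LQC) the Hubble parameter $H$ and the energy
density $\rho$ of a flat Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) universe
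lie on an ellipse. Amor\'os, de Haro and Odintsov \cite{aho} studied this ellipse,
and its teleparallel $F(T)$ Lagrangian, for radiation, matter and a small
cosmological constant $\Lambda$. They found a nonsingular history that leaves a
contracting de Sitter phase, bounces, and ends in accelerated expansion. Their
result assumes exact homogeneity and isotropy. Since shear and inhomogeneities grow
during a contraction, one has to ask how much of it survives without these
assumptions.

Later work has treated linear perturbations \cite{haro,cwe} and has found other
actions with the same background \cite{llnw,ha}. Bounces driven by a
\emph{cuscuton}, a scalar field with no local degree of freedom \cite{acg}, have
been shown to be linearly stable \cite{bkrg,qy} and have been examined at cubic
order \cite{dgq}. Most recently, Afshordi and Giesel \cite{ag} gave a closed-form
cuscuton action for the LQC ellipse, leaving its inhomogeneous dynamics open.
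Nonlinear inhomogeneities have been followed through other bounces numerically
\cite{xgps}, and long wavelengths are usually described by the formal separate
universe approximation \cite{sb,we}. The global theorems closest to ours belong to
General Relativity with $\Lambda>0$ and concern one expanding end. They include the
future stability of FLRW fluids \cite{speck,lw}, future stability with arbitrary
topology \cite{ringstrom}, and Mondal's large vacuum data on manifolds of
nonpositive Yamabe type \cite{mondal}.

Our main result is a global theorem, in both time directions, for the action of
\cite{ag} with the matter content of \cite{aho}. The initial metric is arbitrary.
The shear may carry any fraction, less than one, of the available energy, and this
fraction may vary freely from point to point. We require only that the length scale
$L$ of these variations be large. The solution then bounces and has bounded
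curvature, and a Yamabe sign decides whether it goes on to a complete de Sitter
end. On the torus no further condition is needed. We know of no earlier theorem of
this kind for the LQC bounce.

A gradient expansion alone cannot give this result. The curvature of the slices,
of size $L^{-2}a^{-2}$, in general overtakes the density $a^{-3}$ when the scale
factor reaches $a\sim L^2$, and the expansion then fails. The main step of the
proof is an estimate for the local scale factor that is uniform across this
transition.

Section 2 sets up the model and solves its long wavelength limit. Section 3 states
and proves the theorem, and returns to the horizon and flatness problems. In
Section 4 we reconstruct a bounce from the geometries of its two ends.

We set $c=\hbar=8\pi G=1$.

\section{The model: the ellipse plus shear plus spatial curvature}

Fix $0<\Lambda<\rho_c$ and put $\omega=\sqrt{\rho_c/3}$. For $|b|<\pi/2$ define
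\begin{equation}\label{param}
\begin{aligned}
\phi&=\omega(2b+\sin2b),& V&=-\rho_c\cos^4b,\\
H&=\omega\sin b\cos b,& E&=\rho_c\cos^2b-\Lambda .
\end{aligned}
\end{equation}
Then $V$ is a smooth function of $\phi$, with $V'(\phi)=3H$, and
$3H^2-V-\Lambda=E$. With $\mathsf g$ the spacetime metric and $\mathsf R$ its
scalar curvature, the action of \cite{ag} is
\begin{equation}\label{action}
\int\sqrt{-\mathsf g}\,\Big(\tfrac12\mathsf R-\Lambda
-\sqrt{-\partial_\mu\phi\,\partial^\mu\phi}-V(\phi)\Big)+\text{matter}.
\end{equation}
We take $d\phi$ timelike and $\phi$ increasing to the future. Let $e_0$ be the
future unit normal to its level sets. The equation for $\phi$ says that these sets
have mean curvature $V'(\phi)=3H$. The stress tensor of $\phi$ is that of a fluid
with velocity $e_0$, density $V$ and pressure $-V-e_0(\phi)$.

The action also has a teleparallel form. If $e_0$ is the timelike leg of a tetrad,
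the Lagrangian can be written as $T/2-\Lambda+\phi\nabla_\mu e_0^\mu-V$ (compare
\cite{sytq}). For flat FLRW geometries, where $T=-6H^2$, it becomes
$F=\rho_c(\cos^2b+b\sin2b)-\Lambda$. This satisfies $F-2TF_T=E$, which is the
reconstruction equation of \cite{aho}. For other geometries (\ref{action}) differs
from $F(T)$ gravity, and our results are about (\ref{action}).

Radiation and matter move with a common velocity, and
\[
\rho=\rho_m+\kappa\rho_m^{4/3},\qquad P=\tfrac13\kappa\rho_m^{4/3},\qquad
c_s^2=\frac{dP}{d\rho}\in(0,\tfrac13),
\]
where $\kappa>0$ and $\rho_m$ is the density of a conserved current. In a FLRW
universe the two terms of $\rho$ scale as $a^{-3}$ and $a^{-4}$, as in \cite{aho}.

Let $\Sigma$ be a closed connected three-manifold. Define $b_*\in(0,\pi/2)$ by
$E(b_*)=0$, and label the level sets of $\phi$ by the time $t$ with
\[
\dot b=E/(3\omega),\qquad b(0)=0 .
\]
The range $|b|<b_*$ corresponds to $t\in\mathbb R$. There $E(t)>0$ and $H(t)$ are
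known functions, $\dot E=-2HE$, and $H$ has the sign of $t$. Write
\[
\mathsf g=-N^2dt^2+\e^{-2}g,\qquad \e=1/L\le1 .
\]
Below, $\nabla$, $\Delta$, $\Ric$, $R$, pointwise norms and the raising of indices
refer to $g$. The shear $\sigma$ is a trace-free self-adjoint endomorphism. The
fluid velocity is $\Gamma e_0+\e w^i\partial_i$ with $\Gamma^2=1+|w|^2$. Its energy
density, momentum and stress are
\[
\varrho=\rho+(\rho+P)|w|^2,\quad J=(\rho+P)\Gamma w,\quad
\Pi^i{}_j=(\rho+P)w^iw_j+P\delta^i_j .
\]
The $3+1$ decomposition of the Einstein equations gives
\begin{gather}
\partial_tg=2Ng(\sigma+H),\label{g}\\
\partial_t\sigma=-3HN\sigma+\big[\e^2\nabla^2N-\e^2N\Ric+N\Pi\big]^{TF},\label{sigma}\\
-\e^2\Delta N+WN=E,\qquad W=E+|\sigma|^2+\tfrac12(\varrho+\tr\Pi),\label{lapse}\\
\varrho+\tfrac12|\sigma|^2-\tfrac12\e^2R=E,\qquad \e\dv\sigma+J=0,\label{con}
\end{gather}
where $TF$ is the trace-free part. To obtain (\ref{lapse}), write the Raychaudhuri
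equation as $e_0(3H-\frac32\phi)=\e^2\Delta N/N-W$ and use
$3H-\frac32\phi=-3\omega b$. In the flat FLRW case (\ref{con}) reads $\rho=E$, and
(\ref{param}) is the ellipse $3H^2=(\rho+\Lambda)(1-(\rho+\Lambda)/\rho_c)$.

\subsection{What happens at infinite wavelength?}

A \emph{seed} consists of a time $t_0$, a smooth metric $\gamma_0$ on $\Sigma$, and
a smooth trace-free self-adjoint $\sigma_0$ with $|\sigma_0|^2<2E(t_0)$. Let
$\mu>0$ be the value of $\rho_m$ for which $\rho=E(t_0)-|\sigma_0|^2/2$.

Every seed gives exact initial data for small $\e$. Take $g=\gamma_0$ and
$\sigma=\sigma_0$. Then (\ref{con}) determines $(\varrho,J)$, and the inverse
function theorem gives $\rho_m=\mu+O(\e^2)$ and $w=O(\e)$ with all derivatives. We
call these the \emph{dilated data}.

For any solution, define the local scale factor $A$ and the conformal metric
$\gamma$ by $g=A^2\gamma$, where $\gamma$ has the volume element of $\gamma_0$. Then
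\begin{equation}\label{A}
\partial_t\ln A=HN,\qquad \partial_t\gamma=2N\gamma\sigma .
\end{equation}
For $\e=0$ the equations are solved point by point. We mark this solution with a
ring. It has $\mathring w=0$, $\mathring\rho_m=\mu\mathring A^{-3}$ and
$\mathring\sigma=\sigma_0\mathring A^{-3}$, with $\mathring A$ fixed by
$\mathring\rho+|\mathring\sigma|^2/2=E$. Its lapse is $\mathring N=E/\mathring W$,
where $\mathring W=\frac32(\mathring\rho+\mathring P+|\mathring\sigma|^2)$.
Differentiating the relation for $\mathring A$ verifies the first equation in
(\ref{A}). The second gives $\mathring\gamma=\gamma_0\exp(2I\sigma_0)$, with
\begin{equation}\label{I}
I=\int_{b(t_0)}^{b(t)}\frac{2\omega\,db}
{\mu+\frac43\kappa\mu^{4/3}\mathring A^{-1}+|\sigma_0|^2\mathring A^{-3}} .
\end{equation}
The function $y=1/\mathring A$ solves
$y(\mu+\kappa\mu^{4/3}y+\frac12|\sigma_0|^2y^3)^{1/3}=E^{1/3}$. Hence $yE^{-1/3}$ is
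a smooth positive function of $(E^{1/3},x)$ down to $E=0$. It follows that the limits
\[
\gamma_\pm=\lim_{t\to\pm\infty}\mathring\gamma(t)
\]
exist in $C^\infty$. They are computed from the seed by one quadrature.

\section{Inhomogeneous cosmologies: bounce and completeness}

Let $\nb$ be the connection of $\gamma_0$. Fix an integer $k\ge6$, let $\|\cdot\|_j$
be the Sobolev $H^j$ norm of $\gamma_0$, and put $\|\cdot\|=\|\cdot\|_k$. We measure
the distance from initial data at $t_0$ to the seed by
\[
d=\|g-\gamma_0\|+\|\e\nb g\|+\|\sigma-\sigma_0\|+\|\rho_m-\mu\|+\|w\| .
\]
The dilated data have $d=O(\e)$.

Let $\lambda(\gamma)$ be the lowest eigenvalue of
$\mathcal L_\gamma=-4\Delta_\gamma+\frac12R_\gamma$. Its sign is the Yamabe sign of
$\gamma$. We call a metric \emph{admissible} if $\lambda\le0$ on some $C^2$
neighbourhood of it. A metric with $\lambda<0$ is admissible. If $\Sigma$ carries no
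metric of positive scalar curvature, then every metric is admissible. This includes
the torus and all aspherical manifolds \cite{sy,gl}.

\begin{theorem}
Fix a seed and $\eta>0$. There is $\e_0>0$ such that the following holds for every
$\e\le\e_0$ and all data that satisfy (\ref{con}) and $d\le\e_0$.
\begin{enumerate}
\item[i)] There is a unique solution on $\mathbb R\times\Sigma$. Every volume element
contracts for $t<0$ and expands for $t>0$. In orthonormal frames containing $e_0$,
the Riemann tensor is bounded uniformly in $t$ and $\e$. The metric $\gamma(t)$
converges in $H^k$ as $t\to\pm\infty$, and
\[
\|\gamma-\mathring\gamma\|+\|A^3\rho_m-\mu\|\le\eta\qquad\text{for all }t\in\mathbb R .
\]
\item[ii)] If $\gamma_+$ is admissible, all timelike and null geodesics are future
complete. As $t\to\infty$, the density, the shear and the curvature of the slices
tend uniformly to zero. The Riemann tensor tends to that of de Sitter space with
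$3H_*^2=\Lambda(1-\Lambda/\rho_c)$.
\item[iii)] If $\lambda(\gamma_+)>0$, the value $b=b_*$ is approached in bounded
proper time. In any continuation with timelike $d\phi$ and $b_*<b<\pi/2$, the scalar
curvature of the slices exceeds the increasing positive function $-2E$.
\end{enumerate}
Statements ii) and iii) hold towards the past with $\gamma_-$ in place of $\gamma_+$.
\end{theorem}

Thus on the torus every seed gives a complete universe. The flat seed with
$\sigma_0=0$ gives the solution of \cite{aho}, together with its nonlinear stability
on large tori. The only undecided case is $\lambda(\gamma_\pm)=0$ on a manifold that
admits positive scalar curvature.

In the proof, $c$ and $C$ are positive constants that depend only on the seed, $k$,
$\rho_c$, $\Lambda$ and $\kappa$, unless stated otherwise. We use the standard Sobolev
product, commutator and composition (Moser) estimates \cite{taylor}.

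\subsection{A well-posed system}

We first put the equations in symmetric hyperbolic form. The device of promoting a
contracted connection to an independent unknown is taken from numerical relativity
\cite{ay,nor}. Put
\[
D_l=\e g^{-1}\nb_lg,\qquad \Xi_j=(D_i)^i{}_j-\tfrac12\tr D_j .
\]
Then $\e\nb_l\ln A=\frac16\tr D_l$. A star denotes a sum of contractions whose
coefficients are smooth in $g$ and unchanged when $g$ is rescaled, so that they depend
only on $\gamma$. Equation (\ref{g}) implies
\begin{align}
\partial_tD_l&=2N[D_l,\sigma]+2\e\nb_l(N\sigma)+2H\e\,\partial_lN\,\mathrm{Id},\label{D}\\
\partial_t\Xi_j&=2N\e(\dv\sigma)_j+(2\sigma^i{}_j-H\delta^i_j)\,\e\partial_iN+N(D*\sigma)_j .\label{Xi}
\end{align}
With one index raised and $\overline{\rm Rm}$ the curvature of $\gamma_0$, the Ricci
tensor is
\[
\e^2\Ric=-\tfrac12\e g^{lp}\nb_lD_p+\e\,\mathrm{sym}\nabla\Xi
+g^{-1}*(D*D+\e^2\overline{\rm Rm}) .
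\]
Introduce a covector $B$, initially equal to $\Xi$. It evolves by (\ref{Xi}) with
$\e\dv\sigma$ replaced by $-J$. In (\ref{sigma}) replace $\mathrm{sym}\nabla\Xi$ by
$\mathrm{sym}\nabla B$. Treat $D$ as an independent unknown obeying (\ref{D}), and
trade it for
\[
(Q_l)^i{}_j=(D_l)^i{}_j-\delta^i_lB_j-g_{lj}B^i .
\]
The result is
\begin{equation}\label{red}
\begin{aligned}
\partial_t\sigma&=-3HN\sigma+\big[\tfrac12N\e g^{lp}\nb_lQ_p+N\Pi\big]^{TF}\\
&\quad+g^{-1}*\big(\e^2\nb^2N+D*\e\nb N+N(D,B)*(D,B)+N\e^2\overline{\rm Rm}\big),\\
\partial_tQ_l&=2N\e\nb_l\sigma+(\sigma,H)*\e\nb N+N\sigma*(D,B)+N*J,\\
\partial_tB&=(\sigma,H)*\e\nb N+N\sigma*D-2NJ .
\end{aligned}
\end{equation}
The principal part is symmetric for the inner product
$|\sigma|^2+\frac14|Q|^2+|B|^2$, where $\sigma$ may be any trace-free matrix.

For the fluid put $\psi=\ln(A^3\rho_m)$ and $\dd=\Gamma\partial_t+N\e w^i\nb_i$. The
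conservation law and the Euler equation become
\begin{equation}\label{euler}
\begin{aligned}
\dd\psi+\Gamma^{-1}w^j\partial_tw_j+N\e g^{ij}\nb_iw_j
&=N\Gamma^{-1}\big(H|w|^2+\sigma(w,w)\big)+w^\sharp*(ND,\e\nb N),\\
\dd w_j+c_s^2(N\e\partial_j\psi+w_j\dd\psi)
&=3HN\Gamma c_s^2w_j-\Gamma^2\e\partial_jN+Nw^\sharp*w*D\\
&\quad+\tfrac12Nc_s^2(\delta^i_j+w^iw_j)\tr D_i .
\end{aligned}
\end{equation}
Here $w$ is a covector and $w^\sharp=g^{-1}w$. Multiplying the first equation by
$c_s^2$ and the second by $g^{jl}-w^jw^l/\Gamma^2$ makes them symmetric. The matrix of
time derivatives is positive because $0<c_s^2<1$.

Hence $U=(g,\sigma,Q,B,\psi,w)$ obeys a symmetrizable system
\begin{equation}\label{sys}
\partial_tU+\e N\mathcal A^l(U)\nb_lU=\mathcal G(t,\e^2,U;N,\e\nb N,\e^2\nb^2N),
\end{equation}
with $\mathcal G$ smooth and linear in its last three arguments. The conditions that
$\sigma$ and $D_l$ be self-adjoint are respected by the equations. For the local
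theory one makes them linear by conjugating with $(\gamma_0^{-1}g)^{1/2}$. This
changes only undifferentiated terms, once $\e\nb g$ is written as $gD$.

The lapse is defined by (\ref{lapse}), with the Christoffel symbols expressed through
$D$. Since $W>E>0$, there is a unique solution, and $E/\max W\le N\le1$. For fixed
$\e$, the map $U\mapsto N$ takes bounded subsets of $H^k$ on which $g$ is uniformly
positive to bounded subsets of $H^{k+2}$. On such sets it is Lipschitz from $L^2$ to
$H^2$. The usual iteration for symmetric hyperbolic systems \cite{taylor} therefore
applies, as it does to the elliptic-hyperbolic system of \cite{am}. It gives a unique
local solution, continuous in $H^k$. The solution extends as long as $\|U\|$ stays
bounded and $g$ stays uniformly positive.

It remains to recover the original equations. The difference $D-\e g^{-1}\nb g$ obeys
a homogeneous linear ordinary differential equation, so it vanishes. For the rest of
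this subsection absorb $\e$ into $g$. Let $\mathsf E$ be the Einstein tensor plus
$\Lambda\mathsf g$ minus the two stress tensors. It is divergence free, because
(\ref{euler}) holds and the mean curvature is $V'(\phi)$ by (\ref{g}). Its normal and
mixed components are
\[
\mathcal H=E+\tfrac12R-\tfrac12|\sigma|^2-\varrho,\qquad \mathcal M=\dv\sigma+J .
\]
Put $Z=\Xi-B$. By (\ref{red}), the trace-free spatial part of $\mathsf E$ is
$[\mathrm{sym}\nabla Z]^{TF}$. By (\ref{lapse}), its spatial trace is $-\mathcal H$.
Write $\simeq$ for equality up to terms linear in $(Z,\nabla Z,\mathcal H,\mathcal M)$.
The equation for $B$ and the identity $\nabla^\mu\mathsf E_{\mu\nu}=0$ give
\[
\partial_tZ=2N\mathcal M,\quad \partial_t\mathcal H\simeq N\dv\mathcal M,\quad
\partial_t\mathcal M\simeq N\big(\tfrac12\Delta Z+\tfrac16\nabla\dv Z-\tfrac13\nabla\mathcal H\big).
\]
In terms of $\mathcal H'=\mathcal H-\frac12\dv Z$ and
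$\mathcal Y_{ij}=\frac12\nabla_iZ_j-\frac13g_{ij}\mathcal H'$, these become
\[
\partial_tZ\simeq0,\quad\partial_t\mathcal H'\simeq0,\quad
\partial_t\mathcal Y_{ij}\simeq N\nabla_i\mathcal M_j,\quad
\partial_t\mathcal M_j\simeq N\nabla^i\mathcal Y_{ij}.
\]
This is a homogeneous linear symmetric hyperbolic system with zero data. So $Z=0$ and
$\mathsf E=0$. Conversely, a solution of the field equations solves (\ref{sys}) with
$B=\Xi$, which gives uniqueness.

\subsection{Crossing the bounce}

We need elliptic estimates that are uniform in the coefficient of the Laplacian.

\begin{lemma}
Let a metric $q\ge c\gamma_0$ and a function $v\ge c$ be bounded in $H^k$. If
$-\delta\Delta_qf+vf=f_0$, then for $0\le j\le k$ and all $\delta>0$
\begin{equation}\label{ell1}
\|f\|_j+\sqrt\delta\,\|\nb f\|_j\le C\|f_0\|_j .
\end{equation}
If also $\|\e\nb q\|\le C$, then any function $f$ satisfies
\begin{equation}\label{ell2}
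\|\e^2\nb^2f\|\le C\big(\|\e^2\Delta_qf\|+\|\e\nb f\|\big).
\end{equation}
The constants do not depend on $\delta$ or on $\e\le1$.
\end{lemma}

\begin{proof}
Multiplying by the ratio of volume elements, we can write the equation as
$-\delta\nb_i(G^{il}\partial_lf)+v'f=f_0'$, with $G$ and $v'$ uniformly positive and
bounded in $H^k$. Apply $\nb^j$, pair with $\nb^jf$ and integrate by parts. The
commutators with $G$ and with $v'$ are bounded in $L^2$ by $C\|\nb f\|_{j-1}$ and
$C\|f\|_{j-1}$. The curvature terms that come from reordering derivatives also
involve only $\|\nb f\|_{j-1}$. Hence
\[
\delta\|\nb f\|_j^2+\|f\|_j^2\le C\big(\delta\|\nb f\|_{j-1}^2+\|f\|_{j-1}^2+\|f_0\|_j^2\big),
\]
where the terms of order $j-1$ are absent for $j=0$. Induction gives (\ref{ell1}). For
(\ref{ell2}), note that
$q^{il}\e^2\nb_i\nb_lf-\e^2\Delta_qf$ is bilinear in $\e\nb q$ and $\e\nb f$. Then
apply the standard estimate for $q^{il}\nb_i\nb_l$ to $f$ minus its mean.
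\end{proof}

Fix $t_1>\max(1,|t_0|)$. In this paragraph constants may depend on $t_1$. The smooth
field $\mathring U$, with $Q=B=0$ and $\psi=\ln\mu$, solves (\ref{sys}) for $\e=0$.
Let $X=U-\mathring U$ and suppose that $\|X\|$ is small. We have
\[
(-\e^2\Delta+W)(N-\mathring N)=\e^2\Delta\mathring N-(W-\mathring W)\mathring N ,
\]
and the right side is $O(\e+\|X\|)$ in $H^k$. Apply (\ref{ell1}) with $\delta=\e^2$,
and then (\ref{ell2}), using $\e\nb g=gD$. This gives
\[
\|N-\mathring N\|+\|\e\nb N\|+\|\e^2\nb^2N\|\le C(\e+\|X\|).
\]
Thus $\partial_tX+\e N\mathcal A^l(U)\nb_lX=O(\e+\|X\|)$ in $H^k$. The symmetric
hyperbolic energy estimate, Gronwall's inequality and continuity show that, for small
$\e+d$, the solution exists on $[-t_1,t_1]$ and
\begin{equation}\label{finite}
\|U-\mathring U\|\le C(t_1)(\e+d).
\end{equation}

\subsection{From matter domination to curvature domination}

Now let $t\ge t_1$, so that $H\ge c$. In this subsection constants are independent of
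both $t_1$ and $\e$, and $O(\cdot)$ refers to the $H^k$ norm. Put
\begin{gather*}
\hat\sigma=A\sigma,\qquad \hat w=A^{-1/2}w,\qquad m=A^3\big(\varrho+\tfrac12|\sigma|^2\big),\\
Y=(\gamma-\gamma_+,\ \hat\sigma,\ Q,\ B,\ \psi-\ln\mu,\ \hat w).
\end{gather*}
For the ringed solution, $Y$, $m-\mu$ and $A^2\sigma$ tend to zero in $H^k$ as
$t\to\infty$. By (\ref{finite}), we can make these three quantities at $t_1$ as small
as we like, and $\min A(t_1)$ as large as we like. To do so we first take $t_1$ large
and then $\e_0$ small.

Fix $\eta_1\le1$ so small that
\begin{equation}\label{boot}
\|Y\|+\|m-\mu\|\le\eta_1
\end{equation}
implies $\gamma\ge c\gamma_0$ and $m\ge c$. In case ii) we also require it to imply
$\lambda(\gamma)\le0$, and in case iii) $\lambda(\gamma)\ge c$. We assume (\ref{boot})
on an interval starting at $t_1$, and improve it in four steps.

\medskip\noindent
\emph{Step 1: the scale factor.} For $u=A^{1/2}$, the first constraint in (\ref{con})
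is the Lichnerowicz equation
\[
\e^2\mathcal L_\gamma u+Eu^5=m/u .
\]
We bound $u$ by the classical barrier method \cite{isenberg}, keeping track of the
parameters. Let $\lambda=\lambda(\gamma(t))$, and let $\chi$ be the positive
eigenfunction with maximum $1$. By (\ref{boot}) and Harnack's inequality,
$|\lambda|\le C$ and $\chi\ge c$. Put
\[
\Phi(A)=EA^3+\e^2\lambda A ,
\]
and let $a(t)$ be the unique positive root of $\Phi(a)=1$. Then
$\Phi(\theta a)\le\theta$ for $\theta\le1$, and $\Phi(\theta a)\ge\theta$ for
$\theta\ge1$.

At a minimum of $u/\chi$ we have $\mathcal L_\gamma u\le\lambda u$. So
$\Phi(A)\ge m\ge c$ there, which forces $A\ge ca$ at that point. At a maximum of
$u/\chi$ we find in the same way that $A\le Ca$. Since $c\le\chi\le1$, we conclude
that $ca\le A\le Ca$ on all of $\Sigma$. As $A$ increases with time, $a$ stays large.

Define
\[
\mathcal E=E+a^{-3},\qquad \nu=\frac{a^{-3}}{\mathcal E}\in(0,1),\qquad
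\delta=\frac{\e^2}{a^2\mathcal E}.
\]
The parameter $\delta$ compares curvature with matter, and may be small or large. The
function $\hat u=u/\sqrt a$ lies between $c$ and $C$, and
\begin{equation}\label{lich}
\delta\mathcal L_\gamma\hat u+(1-\nu)\hat u^5-\nu m/\hat u=0,\qquad 2\nu-1=\delta\lambda .
\end{equation}
The second relation is $\Phi(a)=1$. We claim that $\|\hat u\|\le C$ for every $\delta$.

Suppose first that $\delta\le\delta_0$, with $\delta_0$ small. Then
$\nu\in[\frac14,\frac34]$. The function $G(s)=(1-\nu)s^5-\nu m/s$ has $G'\ge c$ for
$s>0$. It vanishes at $\bar u=(\nu m/(1-\nu))^{1/6}$, which is bounded in $H^k$. The
difference $z=\hat u-\bar u$ satisfies
\begin{equation}\label{z}
-4\delta\Delta_\gamma z+G(\bar u+z)=\delta\big(4\Delta_\gamma\bar u-\tfrac12R_\gamma\hat u\big).
\end{equation}
The maximum principle gives $|z|\le C\delta$. Write
$G(\bar u+z)=G'(\bar u)z+z^2r$, where $r$ is a smooth function of $(z,m,\nu)$. By the
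Moser estimates, $z^2r$ and the right side of (\ref{z}) are both bounded in $H^{k-2}$
by $C\delta(1+\|z\|_{k-2})$. Now (\ref{ell1}) with $j=k-2$ gives
$\|z\|_{k-2}\le C\delta$, provided $\delta_0$ is small enough. Dividing (\ref{z}) by
$\delta$, we get $\|\Delta_\gamma z\|_{k-2}\le C$, and so $\|z\|\le C$.

If instead $\delta\ge\delta_0$, divide (\ref{lich}) by $\delta$. This is a semilinear
equation with coefficients bounded in $H^{k-2}$, and its solution is already bounded
above and below. Standard elliptic regularity gives the claim. In both cases
\begin{equation}\label{Abound}
\|A/a\|+\|a/A\|\le C .
\end{equation}

\medskip\noindent
\emph{Step 2: the lapse.} Since $|w|_g^2=|\hat w|_\gamma^2/A$, we have
\begin{equation}\label{matter}
A^3\varrho=e^\psi+O(a^{-1}),\qquad A^3\Pi=O(a^{-1}),\qquad J=O(a^{-5/2}).
\end{equation}
Also $A^3|\sigma|^2=2m-2A^3\varrho=O(1)$. So $a^3(W-E)$ is bounded in $H^k$ and
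bounded below by a positive constant. It follows that $W/\mathcal E\ge c$ and
$W/\mathcal E=1+O(\nu)$.

Put $N=(1-\nu)\tN$ and $d\tau=(1-\nu)dt$. Then (\ref{sys}) holds with $(\tau,\tN)$ in
place of $(t,N)$. With $q=g/a^2$, equation (\ref{lapse}) becomes
\[
-\delta\Delta_q\tN+(W/\mathcal E)\tN=1 .
\]
The maximum principle gives $c\le\tN\le C$. Applying (\ref{ell1}) to $\tN-1$ gives
$\|\tN-1\|\le C\nu$ and
\[
\|\e\nb\tN\|\le C\nu\e/\sqrt\delta=Ca^{-2}\mathcal E^{-1/2}\le Ca^{-1/2}.
\]
The equation itself gives $\e^2\Delta_q\tN=O(a^2\mathcal E\nu)=O(a^{-1})$, and
$\e\nb q=qD=O(1)$. So (\ref{ell2}) applies, and
\begin{equation}\label{Nbound}
\|\tN\|\le C,\qquad \|\e\nb\tN\|+\|\e^2\nb^2\tN\|\le Ca^{-1/2}.
\end{equation}
Finally, $\partial_\tau\ln A=H\tN\ge c$. Writing $a_1$ and $\tau_1$ for the values at
$t_1$, we get
\begin{equation}\label{growth}
a\ge ca_1e^{c(\tau-\tau_1)},\qquad \int_{\tau_1}^\tau a^{-1/2}\,d\tau\le Ca_1^{-1/2}.
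\end{equation}

\medskip\noindent
\emph{Step 3: the energy.} Insert (\ref{Abound})--(\ref{Nbound}) in (\ref{A}) and
(\ref{red}). Every term $\e\nb\ln A$ equals $\frac16\tr D=O(1)$. We obtain
\begin{equation}\label{resc}
\begin{gathered}
\partial_\tau\gamma=O(a^{-1}),\qquad \partial_\tau B=O(a^{-1/2}),\\
\partial_\tau\hat\sigma+2H\tN\hat\sigma-\frac{\tN\e}{2A}\big[\gamma^{lp}\nb_lQ_p\big]^{TF}=O(a^{-1}),\\
\partial_\tau Q_l-\frac{2\tN\e}{A}\nb_l\hat\sigma=O(a^{-1/2}).
\end{gathered}
\end{equation}
The sound speed tends to zero, but
\[
\hat c^2=Ac_s^2=\frac{\frac49\kappa e^{\psi/3}}{1+\frac43\kappa e^{\psi/3}/A}
\]
is bounded in $H^k$ and bounded away from zero. This is the reason for the weight in
$\hat w$. Raise the index of $\hat w$ with $\gamma$, so that now
$\dd=\Gamma\partial_\tau+\tN\e A^{-3/2}\hat w^i\nb_i$ and $\Gamma=1+O(a^{-1})$.
Equations (\ref{euler}) become
\begin{align*}
\dd\psi+(A\Gamma)^{-1}\hat w^j\partial_\tau\hat w_j+\tN\e A^{-3/2}\gamma^{ij}\nb_i\hat w_j&=O(a^{-1}),\\
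\dd\hat w_j+\tfrac12H\tN\hat w_j+\hat c^2\big(\tN\e A^{-3/2}\partial_j\psi+A^{-1}\hat w_j\dd\psi\big)&=O(a^{-1}).
\end{align*}
They are symmetrized by the factors $\hat c^2$ and
$\gamma^{jl}-\hat w^j\hat w^l/(A\Gamma^2)$. Solving for the time derivatives, we find
\[
\partial_\tau Y+\hat{\mathcal A}^l\nb_lY+H\tN\Theta Y=O(a^{-1/2}),\qquad
\Theta=\mathrm{diag}(0,2,0,0,0,\tfrac12),
\]
with $\hat{\mathcal A}^l=O(a^{-1})$. The symmetrizer is $S=S_0+O(a^{-1})$. Here $S_0$
is block diagonal and consists of the $\gamma$ inner products with weights
$(1,1,\frac14,1,\hat c^2,1)$. The matrix $S$ is a smooth function of $\gamma$, $\psi$,
$1/A$ and $\hat w$, and $\hat w$ always comes with a factor $1/A$. So the equations give
$|\partial_\tau S|\le C/a$ pointwise.

Let $\mathbb E_j=\int\langle S\nb^jY,\nb^jY\rangle$ for $0\le j\le k$. The source, the
terms containing $\hat{\mathcal A}$ or $\partial_\tau S$, and the terms containing
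$S-S_0$ contribute at most $Ca^{-1/2}$ to $d\mathbb E_j/d\tau$. The damping term has a
good sign. Its commutator with $\nb^j$ is bounded by $C\|\Theta Y\|_{j-1}$, and $S_0$
pairs it only with damped components. Therefore
\[
\frac{d\mathbb E_j}{d\tau}\le Ca^{-1/2}-c\|\nb^j\Theta Y\|_0^2+C\sum_{i<j}\|\nb^i\Theta Y\|_0^2 .
\]
Multiply by $\beta^j$ and add. For a small constant $\beta$ the last sum is absorbed.
By (\ref{growth}),
\begin{equation}\label{Ybound}
\|Y(t)\|^2\le C\big(\|Y(t_1)\|^2+a_1^{-1/2}\big).
\end{equation}

\medskip\noindent
\emph{Step 4: the source of the Lichnerowicz equation.} By (\ref{resc}), the quantity
$\partial_\tau(A^2\sigma)+H\tN A^2\sigma$ is bounded pointwise. Since $H\tN\ge c$, we
get $|A^2\sigma|\le C$, that is, $|\hat\sigma|\le C/a$. The product estimate then gives
\[
\big\|A^3|\sigma|^2\big\|=\|A\tr\hat\sigma^2\|\le Ca\sup|\hat\sigma|\,\|\hat\sigma\|\le C\|Y\| .
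\]
Together with (\ref{matter}), this yields $\|m-\mu\|\le C(\|Y\|+a^{-1})$.

\medskip
The constants in (\ref{Ybound}) and in Step 4 do not depend on $t_1$ or $\e$. So, for
$t_1$ large and $\e_0$ small, the left side of (\ref{boot}) is below $\eta_1/2$, and
is in fact as small as we wish. By continuity (\ref{boot}) holds for as long as the
solution exists. On a bounded interval of $t$, the function $E$ is bounded below, so
$\Phi(a)=1$ bounds $a$ above. Then $\|U\|$ is bounded and $g\ge c\gamma_0$. The solution
therefore exists for all $t\ge t_1$. The symmetry $(t,\sigma,w)\mapsto(-t,-\sigma,-w)$
gives the same conclusion for $t\le-t_1$.

\subsection{Curvature and geodesics}

We can now finish the proof. The bounce follows from (\ref{A}), since $N>0$. The
estimate in i) follows from (\ref{finite}), (\ref{Ybound}) and
$\mathring\gamma\to\gamma_\pm$. The convergence of $\gamma$ follows from
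$\partial_\tau\gamma=O(a^{-1})$ and (\ref{growth}).

The Gauss and Codazzi equations express the Riemann tensor through $\e^2\Ric$,
$\e\nabla\sigma$, $\sigma$, $H$ and the spacetime Ricci tensor. The last of these is
determined by the fluid variables, $V$ and $e_0(\phi)$. For $|t|\le t_1$ all these
quantities are bounded by (\ref{finite}) and the accompanying lapse estimate. For
$t\ge t_1$ we have, pointwise,
\begin{equation}\label{decay}
\e^2|\Ric|\le\frac{C\e^2}{a^2},\quad |\sigma|+\e|\nabla\sigma|\le\frac{C}{a^2},\quad
\varrho\le\frac{C}{a^3},\quad e_0(\phi)=\frac{4\mathcal E\cos^2b}{3\tN}.
\end{equation}
This proves i).

In case ii), $\lambda\le0$, so $\nu\le\frac12$ by (\ref{lich}). Hence $\tau\to\infty$,
$a\to\infty$ and $\mathcal E\to0$. By (\ref{decay}), the Riemann tensor tends to that
of de Sitter space with $3H_*^2=\Lambda+V(b_*)=\Lambda(1-\Lambda/\rho_c)$.

Consider a future directed causal geodesic with affine parameter $s$. Let $p^0>0$ and
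$\vec p$ be the normal and spatial parts of its tangent, so that $|\vec p|\le p^0$ in
the physical metric. The geodesic equation gives
\[
\frac{dp^0}{ds}=-H|\vec p|^2-\sigma(\vec p,\vec p)-p^0\,\vec p\,(\ln N),\qquad
\frac{dt}{ds}=\frac{p^0}{N}.
\]
On bounded intervals of $t$ the tangent stays bounded, so the geodesic reaches every
later slice. For $t\ge t_1$ we have $H>0$, and therefore
\[
\frac{d\ln p^0}{d\tau}\le\tN|\sigma|+\e|\nabla\tN|\le\frac Ca .
\]
By (\ref{growth}), $p^0$ is bounded. Hence $s=\int\tN\,d\tau/p^0$ diverges, which proves
ii).

In case iii), $\lambda\ge c$, so $\Phi(a)=1$ gives $a\le C\e^{-2}$. By (\ref{growth}),
$\tau$ is bounded. Since $\tN\le C$, so is the proper time along every timelike curve
to the future of $t_1$. In a continuation with $b_*<b<\pi/2$, the function $E$ is
negative and decreasing. The constraint (\ref{con}) then gives $\e^2R>-2E$. This
completes the proof of the theorem.\hfill$\Box$

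\subsection{What becomes of the horizon and flatness problems?}

By (\ref{finite}) and (\ref{decay}), the curvature of the slices is at most $CL^{-2}$
at all times. Its ratio to $\varrho+\Lambda$ is at most $CL^{-2}/\Lambda$. Flatness thus
persists through the whole history, on any topology.

By (\ref{growth}), any causal curve covers a $\gamma_0$-distance of at most
$C\e\int\sup_\Sigma(N/A)\,dt\le C/L$. The particle horizon is therefore finite. This
differs from the divergent value given in \cite{aho}. Already in the homogeneous model
with $\Lambda>0$, the scale factor grows exponentially towards the past, so the horizon
integral converges. Each observer sees only a region in which the seed varies by
$O(1/L)$, while inhomogeneities of order one survive on larger scales. The theorem
shows that local homogeneity and flatness are compatible with an arbitrary global
geometry. It does not explain why $L$ should be large.

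\section{Reconstructing a bounce from its two ends}

We now reverse the problem. Given the conformal geometries of the remote past and
future, we look for a seed that joins them. Represent them by smooth metrics
$\gamma_-$ and $\gamma_+$ with the same volume element. Then
$\mathcal X=\ln(\gamma_-^{-1}\gamma_+)$ is trace free. Put
$|\mathcal X|^2=\tr\mathcal X^2$ and
\[
\ell_*=\frac{8}{\sqrt6}\,K\Big(\sqrt{1-\Lambda/\rho_c}\Big)
>\frac{4}{\sqrt6}\ln\frac{16\rho_c}{\Lambda},
\]
where $K$ is the complete elliptic integral of the first kind, as a function of the
modulus.

\begin{corollary}
The metrics $\gamma_\pm$ are the limits of a seed with $t_0=0$ if and only if
$|\mathcal X|<\ell_*$ everywhere, and this seed is unique. If in addition both metrics
are admissible, there are causally geodesically complete bouncing solutions whose past
and future conformal metrics are arbitrarily close to $\gamma_-$ and $\gamma_+$ in
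$H^k$.
\end{corollary}

\begin{proof}
Take $t_0=0$ and put $r=|\sigma_0|$. The integrand of (\ref{I}) is even in $b$. So
$\gamma_\pm=\gamma_0\exp(\pm2I_*\sigma_0)$, where $I_*$ is the integral over $[0,b_*]$
and is a smooth positive function of $r^2$. We must therefore take
$\gamma_0=\gamma_-e^{\mathcal X/2}$ and solve $4I_*\sigma_0=\mathcal X$. With
$s=|\mathring\sigma|=r\mathring A^{-3}$, the norm of the left side is
\[
\ell(r)=4rI_*=8\omega\int_0^{b_*}\frac{s\,db}{E+\frac12s^2+P},
\]
where $P$ is evaluated at $\rho=E-s^2/2$. The $s$-derivative of the integrand has
numerator $\rho+P+c_s^2s^2>0$. Moreover $s$ solves $\rho(\mu s/r)+s^2/2=E$, with $\rho$
regarded as a function of $\rho_m$. Since $\mu/r$ has negative derivative in $r$, we get
$\partial s/\partial r>0$. Also $\ell'(0)=4I_*(0)>0$. Hence $\ell'>0$ throughout.

As $r^2\to2E(0)$ we have $\mu\to0$ and $s^2\to2E$. By monotone convergence,
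\[
\ell\to8\omega\int_0^{b_*}\frac{db}{\sqrt{2\rho_c(\sin^2b_*-\sin^2b)}}=\ell_* .
\]
So $\ell$ extends to an odd diffeomorphism onto $(-\ell_*,\ell_*)$. A solution exists
exactly when $|\mathcal X|<\ell_*$, and it is
$\sigma_0=\ell^{-1}(|\mathcal X|)\,\mathcal X/|\mathcal X|$. It is smooth because
$\ell^{-1}(y)/y$ is a smooth function of $y^2$. The last assertion follows by applying
the theorem to the dilated data.
\end{proof}

For $\rho_c/\Lambda\sim10^{120}$ the bound $\ell_*$ exceeds $450$, so the two ends can
be very different. Every closed three-manifold carries a metric of negative scalar
curvature \cite{aubin}. Choosing it for both ends, we see that complete bounces between
de Sitter phases exist on every closed three-manifold.

\section{Conclusions}

The nonsingular history found in \cite{aho} needs neither symmetry nor small
amplitudes. In the covariant theory (\ref{action}), every geometry and every
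subcritical shear field, spread over a large enough length, passes through a single
regular bounce. On the torus the resulting universe is always complete and
asymptotically de Sitter at both ends. On a general manifold the outcome is governed by
the Yamabe signs of the explicit metrics $\gamma_\pm$. The separate universe formulas
for the conformal metric and the comoving mass remain accurate for all time.

The result has limits. We have not computed the threshold on $L$, and we say nothing
about large inhomogeneities on short scales, where black holes may form. Matter and
radiation share one velocity, so an independent pressureless component is not covered.
Finally, (\ref{action}) is one covariant extension of the LQC ellipse. We do not claim
that its inhomogeneous solutions are those of $F(T)$ gravity or of full loop quantum
gravity.

\begin{thebibliography}{99}
\bibitem{aho} J. Amor\'os, J. de Haro and S. D. Odintsov, \emph{Bouncing Loop Quantum Cosmology from $F(T)$ gravity}, arXiv:1305.2344.
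\bibitem{haro} J. Haro, \emph{Cosmological perturbations in teleparallel Loop Quantum Cosmology}, arXiv:1309.0352.
\bibitem{cwe} Y.-F. Cai and E. Wilson-Ewing, \emph{A $\Lambda$CDM bounce scenario}, arXiv:1412.2914.
\bibitem{llnw} D. Langlois, H. Liu, K. Noui and E. Wilson-Ewing, \emph{Effective loop quantum cosmology as a higher-derivative scalar-tensor theory}, arXiv:1703.10812.
\bibitem{ha} J. de Haro and J. Amor\'os, \emph{Bouncing cosmologies via modified gravity in the ADM formalism}, arXiv:1712.08399.
\bibitem{acg} N. Afshordi, D. J. H. Chung and G. Geshnizjani, Phys. Rev. D {\bf 75}, 083513 (2007).
\bibitem{bkrg} S. S. Boruah, H. J. Kim, M. Rouben and G. Geshnizjani, \emph{Cuscuton bounce}, arXiv:1802.06818.
\bibitem{qy} J. Quintin and D. Yoshida, \emph{Cuscuton gravity as a classically stable limiting curvature theory}, arXiv:1911.06040.
\bibitem{dgq} A. Dehghani, G. Geshnizjani and J. Quintin, \emph{Cuscuton bounce beyond the linear regime}, arXiv:2503.01992.
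\bibitem{ag} N. Afshordi and K. Giesel, \emph{A cuscuton representation of the loop quantum cosmology bounce}, arXiv:2609.35222.
\bibitem{xgps} B. Xue, D. Garfinkle, F. Pretorius and P. J. Steinhardt, arXiv:1308.3044.
\bibitem{sb} D. S. Salopek and J. R. Bond, Phys. Rev. D {\bf 42}, 3936 (1990).
\bibitem{we} E. Wilson-Ewing, \emph{Separate universes in loop quantum cosmology}, arXiv:1512.05743.
\bibitem{speck} I. Rodnianski and J. Speck, arXiv:0911.5501; J. Speck, arXiv:1102.1501.
\bibitem{lw} C. Liu and C. Wei, \emph{Future stability of the FLRW spacetime for a large class of perfect fluids}, arXiv:1810.11788.
\bibitem{ringstrom} H. Ringstr\"om, \emph{On the Topology and Future Stability of the Universe}, Oxford University Press (2013).
\bibitem{mondal} P. Mondal, \emph{A large data result for vacuum Einstein's equations}, arXiv:2502.11289.
\bibitem{sytq} Y. Sakakihara, D. Yoshida, K. Takahashi and J. Quintin, Phys. Rev. D {\bf 102}, 084004 (2020).
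\bibitem{sy} R. Schoen and S.-T. Yau, Ann. of Math. {\bf 110}, 127 (1979).
\bibitem{gl} M. Gromov and H. B. Lawson, Publ. Math. IH\'ES {\bf 58}, 83 (1983).
\bibitem{taylor} M. E. Taylor, \emph{Partial Differential Equations III}, Springer, Chapters 13, 14 and 16.
\bibitem{ay} A. Anderson and J. W. York, Phys. Rev. Lett. {\bf 82}, 4384 (1999).
\bibitem{nor} G. Nagy, O. E. Ortiz and O. A. Reula, Phys. Rev. D {\bf 70}, 044012 (2004).
\bibitem{am} L. Andersson and V. Moncrief, Ann. Henri Poincar\'e {\bf 4}, 1 (2003).
\bibitem{isenberg} J. Isenberg, Class. Quantum Grav. {\bf 12}, 2249 (1995).
\bibitem{aubin} T. Aubin, J. Differential Geom. {\bf 4}, 383 (1970).
\end{thebibliography}

\end{document}
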